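\documentclass{article}
\usepackage{amsmath}
\newcommand{\Bs}{{\rm B^0_s}}
\newcommand{\Ds}{{\rm D_s}}
\newcommand{\Jp}{{\rm J}/\Psi}
\newcommand{\ve}[1]{\mathbf{#1}}

\title{Lossless B-physics triggers for CMS from conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exclusive B trigger has to follow track seeds and to test combinations of tracks. Conservation laws reduce both tasks without loss of candidates. The smallest lossless Region of Interest for the kaons from $\Bs\to\Jp\,\phi$ is derived. For a central 10 GeV $\Jp$ and seeds of 1--4 GeV, it covers 2 to 8 times less solid angle than the original CMS cone, and 6 to 30 times less in an example with a pointing cut. An angular-momentum sum rule replaces the loops over $n^2$ pairs or up to $n^4$ quadruples of tracks. The new searches take $O(n\log n)$ and $O(n^2\log n)$ steps, plus a constant number for each combination that obeys the rule. The results are analytic, and no timing has been measured.
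\end{abstract}

\section{Introduction}

The B-physics reach of the CMS detector is limited by what its High-Level Trigger (HLT) can reconstruct in the available time. Starodumov~\cite{src} presented HLT algorithms for three $\Bs$ decays, based on partial tracking and on Regions of Interest (RoI). The $\Jp\,\phi$ selection took 800 ms and the $\Ds\pi$ selection 640 ms on background, for a budget of about 500 ms. Both were left for further optimization.

In this note, new algorithms for the same three channels are given. They are proved to be lossless: they keep every candidate that an exhaustive search with the same final cuts would accept. The limits on further improvement are also derived.

\section{The present B triggers}

Since 2003, CMS has greatly increased its B-physics bandwidth by data parking~\cite{park}. It has also collected a large sample with a trigger on a displaced $\Jp$ and a $\phi$ vertex~\cite{phis}. ATLAS searches for additional tracks in di-muon events and fits combined vertices~\cite{atlas3}. LHCb builds multi-body vertices by adding one track at a time~\cite{topo}, and its GPU trigger fits two-track combinations in parallel~\cite{allen}.

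Two features of the original method persist in the published triggers known to the present author. First, regional tracking uses geometrical cones or $\eta$--$\varphi$ windows~\cite{src,atlas1}. Second, a combination of tracks is formed before it is tested for pointing to the primary vertex. With $n$ tracks, up to order $n^2$ pairs or $n^4$ quadruples are then visited, even if none is accepted. Both features are removed below.

Several ingredients are known. The relativistic velocity space is classical~\cite{ll}, and the simplest form of the new RoI amounts to the Dalitz limits on the $\Jp\,$K mass. Dambach, Langenegger and Starodumov~\cite{nu} used the B flight direction to determine the momentum of an undetected daughter. Conservation of the axial canonical angular momentum is Busch's theorem~\cite{busch}. The requirement of opposite-sign impact parameters in two-body decays~\cite{alice} is a qualitative form of the sum rule. The search adapts the meet-in-the-middle method~\cite{hs} and a standard technique for intersecting boxes~\cite{em}.

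The contributions of this note are the optimal RoI, the sum rule with rigorous tolerances for a decay chain in a magnetic field, and the resulting algorithms.

\section{Tracks at the HLT}

Units with $c=1$ are used. The origin is the reconstructed primary vertex; with several primary vertices, the procedure is repeated for each. Inside the beam pipe the field is taken to be uniform and along $z$, so a particle of charge $q=0,\pm1$ obeys
\[
 d\ve p=q\,d\ve x\times\ve b ,
\]
where $b=|\ve b|=1.2$ MeV/mm for a field of 4 T.

Track $i$ is described by its position $\ve x_i$ and momentum $\ve p_i$ on a reference plane through the origin. These five parameters have measured values $\hat{\ve x}_i,\hat{\ve p}_i$ and a covariance matrix, which may come from a partial track fit. The largest eigenvalues of its position block $V_i$ and of its momentum block are $\sigma_{x,i}^2$ and $\sigma_{p,i}^2$. The largest eigenvalue of the primary-vertex covariance is $\sigma_v^2$. The impact-parameter $\chi^2$ of the track is $u_i=\hat{\ve x}_i^TV_i^{-1}\hat{\ve x}_i$.

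Execution time is counted in arithmetic operations, square roots and comparisons.

\section{Benchmark channels}

The channels and their Level-1 triggers are those of Ref.~\cite{src}:
\begin{gather}
 \Bs\to\Jp\,\phi\to\mu^+\mu^-{\rm K^+K^-};\label{ch1}\\
 \Bs\to\mu^+\mu^-;\label{ch2}\\
 \Bs\to{\rm D_s^-}\pi^+\to\phi\pi^-\pi^+\to{\rm K^+K^-}\pi^-\pi^+.\label{ch3}
\end{gather}

The final selection is a fit of the whole decay chain. In a \emph{configuration} of the chain, the $\Bs$ starts at a point $\ve v$, every particle follows the equation of motion, and momentum and charge are conserved at each decay. The final particles are extrapolated to their reference planes. Comparison with the measured vertex and tracks gives $\chi^2=\chi_v^2+\sum_i\chi_i^2$.

A fiducial region is set by two lengths, $L$ and $D$. A \emph{charged segment} is the flight of the $\Ds$ or the extrapolation of a final particle. Each must be no longer than $L$, and its tangents must pass within $D$ of the origin. It is also required that $|\ve x_i|,|\hat{\ve x}_i|\le D$.

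A combination of tracks is accepted if some fiducial configuration satisfies
\begin{equation}
 \chi^2\le C,\qquad \chi_0^2-\chi^2\ge Z^2, \label{sel}
\end{equation}
and if it passes the mass windows and any other cuts. Here $\chi_0^2$ is the best $\chi^2$ with all tracks coming from the primary vertex, so $Z$ is the required significance of the displacement. The first condition includes pointing, which was not demanded in Ref.~\cite{src} but holds for any fully reconstructed $\Bs$ produced at the primary vertex.

\section{High-Level Trigger strategy}

For all three channels, the conditions (\ref{sel}) are turned into tests on sums of single-track quantities. The combinations that pass such tests can be found by sorting.

To each particle is assigned the vector
\begin{equation}
 \ve J=\ve x\times\ve p+\tfrac q2\,\ve x\times(\ve b\times\ve x). \label{J}
\end{equation}
Since $d\ve x\times\ve p=0$, its two terms change along the trajectory by
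\[
 q\,[(\ve x\cdot\ve b)\,d\ve x-(\ve x\cdot d\ve x)\,\ve b]
 \quad\hbox{and}\quad
 q\,(\ve x\cdot d\ve x)\,\ve b-\tfrac q2\,[(\ve x\cdot\ve b)\,d\ve x+(\ve b\cdot d\ve x)\,\ve x].
\]
Their sum is
\[
 d\ve J=\tfrac q2\,(\ve x\times d\ve x)\times\ve b .
\]
Hence $J_z$ is constant, and so is the whole vector for a neutral particle. On a fiducial charged segment $|\ve x\times d\ve x|\le D\,|d\ve x|$, so $\ve J$ changes by at most $\rho=bDL/2$.

The total $\ve J$ is conserved at each decay, because (\ref{J}) is linear in $\ve p$ and $q$. A $\Bs$ of momentum $\ve P$ starts with $\ve J=\ve v\times\ve P$. Therefore
\begin{equation}
 \sum_i\ve J_i=\ve v\times\ve P+\ve R,\qquad R_z=0,\qquad|\ve R|\le\nu\rho, \label{rule}
\end{equation}
where the number of charged segments is $\nu=4$, 2 and 5 for the channels (\ref{ch1}), (\ref{ch2}) and (\ref{ch3}). No decay vertex appears in this rule. For $D=2$ mm and $L=20$ mm, $\rho$ is 24 MeV\,mm. This is a quarter of the error on $\ve J$ for a 1 GeV track with an impact-parameter resolution of 100 $\mu$m.

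To include the measurement errors, let
\[
 \kappa_i=|\hat{\ve p}_i|+\sqrt C\,\sigma_{p,i},\qquad
 \sigma_i=\sigma_{x,i}(\kappa_i+bD)+|\hat{\ve x}_i|\,\sigma_{p,i},
\]
and, for a group $G$ of tracks,
\[
 w_G^2=C\Big[\sum_{i\in G}\sigma_i^2+\sigma_v^2\Big(\sum_{i\in G}\kappa_i\Big)^2\Big].
\]
\emph{For any unit vector $\ve e$ and any division of its tracks into groups, an accepted combination satisfies}
\begin{equation}
 \Big|\ve e\cdot\sum_i\hat{\ve J}_i\Big|\le\sum_Gw_G+\nu\rho\,|\ve e\times\ve e_z|,
 \qquad \sum_iu_i\ge Z^2. \label{test}
\end{equation}

To prove this, take a configuration that satisfies (\ref{sel}). Its deviations from the measurements obey $|\delta\ve x_i|\le\chi_i\sigma_{x,i}$, $|\delta\ve p_i|\le\chi_i\sigma_{p,i}$ and $|\ve v|\le\chi_v\sigma_v$. In particular, $|\ve p_i|\le\kappa_i$.

The first term of (\ref{J}) differs from its measured value by exactly $\delta\ve x_i\times\ve p_i+\hat{\ve x}_i\times\delta\ve p_i$. The second differs by at most $bD|\delta\ve x_i|$. Thus $|\ve J_i-\hat{\ve J}_i|\le\chi_i\sigma_i$. The field does not change the magnitude of a momentum, so the triangle inequality at each decay gives $|\ve P|\le\sum\kappa_i$. From (\ref{rule}),
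\[
 \Big|\ve e\cdot\sum_i\hat{\ve J}_i\Big|\le
 \sum_G\Big[\sum_{i\in G}\chi_i\sigma_i+\chi_v\sigma_v\sum_{i\in G}\kappa_i\Big]+|\ve e\cdot\ve R| .
\]
Each bracket is at most $w_G$ by the Cauchy--Schwarz inequality, which gives the first test. For the second, setting $\ve v=\ve x_i=0$ and minimizing over the momenta shows that $\sum u_i\ge\chi_0^2\ge Z^2$. Neither linearization nor Gaussian errors have been assumed.

The search uses two lists of partial combinations, with $N$ entries in total. Each entry carries the sums $\hat{\ve J}$, $w$ and $u$ over its tracks or groups. \emph{The $S$ pairs of entries that pass (\ref{test}) can be listed in $O(N\log N+S)$ steps.} The procedure is as follows.

\begin{enumerate}
\item An entry of the first list is given the interval with centre $\ve e\cdot\hat{\ve J}$ and half-width $w+\nu\rho|\ve e\times\ve e_z|$. An entry of the second is given the centre $-\ve e\cdot\hat{\ve J}$ and half-width $w$. The first test holds exactly when the two intervals $[l_1,r_1]$ and $[l_2,r_2]$ overlap. There are two exclusive cases, $l_1\le l_2\le r_1$ and $l_2<l_1\le r_2$.
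\item For the first case, the second list is sorted in $l_2$ and halved repeatedly into a binary tree of blocks. The partners of an entry of the first list form a contiguous range, which is a disjoint union of $O(\log N)$ blocks. The entry is attached to those blocks. For the second case, the roles of the lists are exchanged.
\item The members and the attached entries of each block are stored in decreasing order of $u$, by filling the blocks in that order. For each attached entry, the members are read until the second test first fails.
\end{enumerate}

Every overlapping pair meets in exactly one block, and the blocks hold $O(N\log N)$ entries in total. At most one reading per attached entry fails. This proves the bound.

The test can be imposed along $d$ directions at once by repeating step 2 inside each block. Each repetition multiplies the total size by $O(\log N)$, so the cost becomes $O(N\log^dN+S)$, with $S$ counting the pairs that pass in all directions. Only the survivors go on to the remaining cuts and the fit. By (\ref{test}), the accepted candidates are exactly those of the exhaustive search.

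\subsection{The $\Bs\to\mu^+\mu^-$ channel}

The two lists contain the positive and the negative tracks, and the search takes $O(n\log n+S)$ steps. The exponent of $n$ is optimal, since the tracks have to be read. The same search serves any neutral particle decaying to two charged tracks.

For two tracks, the three components of the sum rule express both the vertex and the pointing constraint. This is seen most simply for straight, non-parallel tracks. If $\ve J_1=-\ve J_2\ne0$, both lie in the plane through the origin normal to $\ve J_1$. They meet at a point $\ve X$, and $\ve X\times(\ve p_1+\ve p_2)=0$. If both vectors vanish, the tracks meet at the origin.

This converse is stable against errors. Let $\Pi_i$ project onto the plane normal to $\ve p_i$, and let $\theta_{12}$ be the opening angle. A residual $\ve Y=\ve J_1+\ve J_2$ is cancelled by transverse shifts $\ve s_i$ of the tracks with $\ve s_i\times\ve p_i=-\Pi_i(\Pi_1+\Pi_2)^{-1}\ve Y$. The eigenvalues of $\Pi_1+\Pi_2$ are 2 and $1\pm\cos\theta_{12}$, so
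\[
 p_1^2s_1^2+p_2^2s_2^2=\ve Y^T(\Pi_1+\Pi_2)^{-1}\ve Y\le\frac{|\ve Y|^2}{1-|\cos\theta_{12}|}.
\]

Prompt tracks obey the sum rule too, and it is the second test in (\ref{test}) that removes them. For $k$ distinct prompt tracks with independent Gaussian errors and negligible $\sigma_v$, the sum $\sum u_i$ follows a $\chi^2$ law with $2k$ degrees of freedom. The survival probability is then at most
\[
 e^{-Z^2/2}\sum_{j=0}^{k-1}\frac{(Z^2/2)^j}{j!}.
\]
For $Z=3$ this is 0.061 for pairs and 0.34 for quadruples. For $Z=5$ it is $5.0\times10^{-5}$ and $1.6\times10^{-3}$. No minimum impact parameter is demanded of the individual tracks.

\subsection{The $\Bs\to\Jp\,\phi$ channel}

The di-muon is reconstructed first. Its $\hat{\ve J}$, $w$ and $u$ are added to every entry of the ${\rm K^+}$ list, which is matched to the ${\rm K^-}$ list. This takes $O(n\log n+S)$ steps per di-muon.

The kaon tracks must be reconstructed beforehand. In Ref.~\cite{src}, every seed within $\Delta R<1.5$ of the $\Jp$ was followed. A much smaller region suffices.

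The distance $\lambda$ between two four-velocities is defined by $\cosh\lambda=U\cdot U'$. It is the metric of hyperbolic space and obeys the triangle inequality~\cite{ll}. Let the di-muon have mass $m$ and momentum $\ve Q$, which are kept fixed when the kinematic cuts are applied. In a candidate of total mass $M$, the kaon pair lies at a distance $r$ from the di-muon, and each kaon at a distance $h$ from the pair, where
\begin{equation}
 \cosh r=\frac{M^2-m^2-m_{KK}^2}{2m\,m_{KK}},\qquad
 \cosh h=\frac{m_{KK}}{2m_K}. \label{rh}
\end{equation}
Let $r_0$ and $h_0$ be the values for the nominal $\Bs$ and $\phi$ masses. At the $\Jp$ mass, $r_0=1.719$ and $h_0=0.254$.

It is assumed that the seed, given the kaon mass, lies within a distance $\epsilon$ of the final track at the vertex. Errors $\Delta\ln p$ in momentum and $\Delta\theta$ in direction contribute at most $|\Delta\ln p|+(p/m_K)\Delta\theta$ to this distance. Let
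\[
 H=\epsilon+\max\,(h+|r-r_0|),
\]
where the maximum is taken over the mass windows. The windows of Ref.~\cite{src} are $\pm10$ MeV for the $\phi$ and $\pm60$ MeV for the $\Bs$. Both functions in (\ref{rh}) are monotonic in $M$ and $m_{KK}$, and the window corners give $h<0.292$ and $|r-r_0|<0.055$. The value $H=0.35+\epsilon$ is therefore sufficient.

Let $A$ be a closed set of directions, in the di-muon rest frame, to which the other cuts confine the kaon pair. Without such cuts, $A$ is the whole sphere. A seed with energy $E^*$ and momentum $\ve p^*$ in that frame is followed only if
\begin{equation}
 E^*\cosh r_0-\sinh r_0\,\max_{\ve n\in A}\,(\ve p^*\cdot\ve n)\le m_K\cosh H. \label{roi}
\end{equation}
The left side is $m_K\cosh\lambda$, where $\lambda$ is the distance from the seed to the set $F=\{(\cosh r_0,\ve n\sinh r_0):\ve n\in A\}$.

\emph{The region (\ref{roi}) loses no accepted kaon.} Indeed, the seed is within $\epsilon$ of the kaon, the kaon is at a distance $h$ from the pair, and the pair is within $|r-r_0|$ of $F$.

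\emph{Suppose that the only requirements are the nominal masses and a direction in $A$, and that $F$ is connected with a diameter of at least $2h_0$. Then every lossless RoI contains the region (\ref{roi}) with $H=h_0+\epsilon$.} To see this, take a seed in that region. Some point of $F$ is within $h_0+\epsilon$ of it. By the diameter condition, some point of $F$ is at least $h_0$ away. Since $F$ is connected, a point $U_\phi\in F$ lies at a distance between $h_0$ and $h_0+\epsilon$.

Let $U_K$ lie on the geodesic from $U_\phi$ to the seed, at a distance $h_0$ from $U_\phi$. By (\ref{rh}), $m_\phi U_\phi-m_KU_K$ is the four-momentum of a second kaon. This is an allowed decay, with a kaon within $\epsilon$ of the seed, so the seed cannot be dropped.

The region (\ref{roi}) is thus the smallest possible for sharp masses. With the finite windows and the same $A$, the smallest region lies between those with $H=0.254+\epsilon$ and $H=0.35+\epsilon$.

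A pointing cut gives a simple set $A$. Let $\ve X$ be the di-muon vertex and $\ve d$ its component normal to $\ve Q$. Suppose the cut demands $|\ve X-\tau\ve P|\le a$ for some $\tau\ge0$. Projection normal to $\ve Q$ gives $|\ve d-\tau\ve P_\perp|\le a$. Here $\ve P_\perp$ belongs entirely to the kaon pair and is unchanged by the boost along $\ve Q$.

For $a<|\ve d|$, the azimuth of the pair around $\ve Q$, measured from $\ve d$, is therefore at most $\delta=\arcsin(a/|\ve d|)$ in magnitude. Otherwise, or with no pointing cut, $\delta=\pi$ is taken. For a seed of azimuth $\omega$,
\[
 \max_{\ve n\in A}\,(\ve p^*\cdot\ve n)=\sqrt{p_\parallel^{*2}+p_\perp^2\cos^2\omega'},\qquad
 \omega'=\min\{\max(|\omega|-\delta,0),\pi/2\}.
\]
The corresponding set $F$ is connected and has diameter $2r_0$.

The size of the region is found as follows. For a seed of momentum $p$ at an angle $\theta$ to $\ve Q$, one has $mE^*=E_QE-Qp\cos\theta$. Condition (\ref{roi}) confines $E^*/m_K$ between $\cosh(r_0-H)$ and $\cosh(r_0+H)$. Hence $\cos\theta$ lies in an interval of length
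\[
 \Lambda=\frac{2m\,m_K\sinh r_0\sinh H}{Qp}.
\]
Moreover, $E^*\cosh r_0-t\sinh r_0\ge\sqrt{E^{*2}-t^2}$ for $|t|\le E^*$, so (\ref{roi}) implies $p_\perp\sin\omega'\le m_K\sinh H$. The solid angle of the RoI at momentum $p$ thus satisfies
\begin{equation}
 \Omega\le2\pi\Lambda,\qquad
 \Omega\le2\Lambda\Big(\delta+\arcsin\frac{m_K\sinh H}{p_\perp^{\min}}\Big). \label{omega}
\end{equation}
Here $p_\perp^{\min}$ is the smallest $p\sin\theta$ in the interval, and the second bound needs $p_\perp^{\min}>m_K\sinh H$.

Table~\ref{tab} evaluates (\ref{omega}) for $\epsilon=0.1$. This is five times the momentum resolution quoted in Ref.~\cite{src} for soft three-hit tracks. The choice $\delta=0.5$ corresponds to $|\ve d|\approx2.1a$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{||c||c|c|c||}\hline
 $p$ (GeV) & $\theta$ (rad) & $\Omega$ (sr), no pointing & $\Omega$ (sr), $\delta=0.5$\\ \hline\hline
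 1 & 0.51--1.06 & 2.41 (2.0) & $\le0.763$ ($>6$)\\ \hline
 2 & 0.37--0.74 & 1.21 (3.9) & $\le0.316$ ($>15$)\\ \hline
 4 & 0.19--0.48 & 0.60 (7.9) & $\le0.155$ ($>30$)\\ \hline
\end{tabular}
\caption{Solid angle of the RoI for $H=0.45$ and a 10 GeV $\Jp$ at $\eta=0$. The reduction factor with respect to the cone $\Delta R<1.5$ is given in parentheses.}
\label{tab}
\end{center}
\end{table}

The cone $\Delta R<1.5$ covers $\int d\eta\,d\varphi/\cosh^2\eta=4.76$ sr. No choice of a fixed cone around $\ve Q$ could match the table. By the minimality result with $H=0.354$, a lossless circular cone must reach $\cos\theta=0.55$ for 1 GeV seeds, and so covers at least 2.8 sr.

In Ref.~\cite{src}, the steps after the $\Jp$ reconstruction took 540 of the 800 ms. Reducing them by a factor of 2.25 would meet the budget. Most factors in Table~\ref{tab} are well above this value. They are not time ratios, however, since seeds are not uniform inside a b jet and their creation also takes time.

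\subsection{The $\Bs\to{\rm D_s^-}\pi^+$ channel}

The usual algorithm builds the $\phi$, the $\Ds$ and the $\Bs$ in turn, because its cuts need those intermediate states. The rule (\ref{rule}) holds across the $\Ds$ flight, so the tracks may be grouped in any way. The first list contains the $\phi$ candidates. The second contains the $\pi^-\pi^+$ pairs, although these pions share neither a vertex nor a resonance.

Both lists have $O(n^2)$ entries, and the search takes $O(n^2\log n+S)$ steps. Survivors that use a track twice are counted in $S$ and discarded. If there are few $\Ds$ candidates, they can instead be matched directly to the $\pi^+$ list.

The exponent 2 is tied to the 4SUM problem. That problem asks whether four integers, one from each of four lists of length $n$, add up to zero. \emph{An algorithm that decides (\ref{sel}), with the mass windows, on all events in $O(n^{2-\gamma})$ steps, $0<\gamma\le1$, would solve 4SUM in $O(n^{2-\gamma})$ steps.}

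For the proof, fix a decay in the plane $z=0$, strictly inside the fiducial region and the mass windows. Let the $\Bs$ fly along $x$ to $\ve X=(\ell,0,0)$, with $\ell>0$, and let the $\Ds$ decay at the same point. Choose generic decay angles, so that like-sign tracks have different $p_y$, no opposite-sign pair has zero total $p_y$, and no track has $J_z=0$. Call the four momenta $\ve p_j$.

Let the integers be at most $W$ in magnitude. For each integer $t$ in list $j$, create a track through $\ve X$ with charge $q_j$ and momentum $\ve p_j+(gt/W)\,\ve e_y$. Here $g$ is a small constant. Take $\sigma_v=0$ and all track errors equal to a sufficiently small constant times $1/W$.

With one track from each list, all mass windows are passed, and
\[
 \sum\hat J_z=\frac{\ell g}{W}\,(t_1+t_2+t_3+t_4),
\]
since the field terms cancel for zero total charge. If the integers do not add up to zero, the test (\ref{test}) with $\ve e=\ve e_z$ fails. It also fails for any neutral quadruple that uses a list twice, by the choice of angles.

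If the integers do add up to zero, the four tracks form an exact configuration with $\chi^2=0$. Also $\chi_0^2\ge Z^2$, because a track from the origin has $J_z=0$, which is many standard deviations from the measured values. The event is therefore accepted exactly when the 4SUM instance has a solution. The construction takes $O(n)$ steps, which completes the proof.

The meet-in-the-middle exponent was recently beaten for three lists~\cite{avw} and for every odd number of lists~\cite{chan}. No such improvement appears to be known for four.

The same events give an unconditional comparison with the existing method. When 4SUM has no solution, $n^4$ quadruples still pass every mass window and form a perfect displaced vertex. An algorithm that tests pointing only on complete candidates visits all of them. The present one has $S=0$ and stops after $O(n^2\log n)$ steps. With two lists, the construction separates $n^2$ from $n\log n$ in the channels (\ref{ch1}) and (\ref{ch2}).

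\section{Conclusion}

Both stages of an exclusive B trigger can be reduced with no loss of candidates under the stated selections. Four-momentum conservation gives the RoI (\ref{roi}), which for sharp masses is contained in every other lossless region. Angular-momentum conservation gives the additive tests (\ref{test}). Apart from the surviving combinations, they lower the worst-case cost from $n^2$ to $n\log n$ in the two muon channels, and from $n^4$ to $n^2\log n$ in the hadronic one.

These results concern geometry and operation counts, and no gain in measured time, rate or yield is claimed. The RoI can lose a kaon whose seed error exceeds $\epsilon$. At fixed resolution, a fixed fraction of random combinations passes (\ref{test}), so on ordinary events the search gains at most a constant factor. For small $n$, a plain loop may be faster. A full detector simulation is needed to choose $\epsilon$ and to measure the time saved.

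\end{document}
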